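\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\pp}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{An extremal proof of the coding theorem\\
for compound wiretap channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bjelakovi\'c, Boche
and Sommerfeld which determines the secrecy capacity of a compound wiretap
channel whose state is known to the transmitter, under strong secrecy and
maximum error probability. The encoder is a maximiser of one explicit
function, and the decoder is maximum likelihood. Exchanging a single input
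distribution in the maximiser bounds the error and the leakage together, for
every message and every state. The proof needs no random choice of the whole
code, no expurgation, no method of types and no separate code for the state.
It also yields exponentially small leakage for every message distribution.
\end{abstract}

\section{Introduction}

A compound wiretap channel is a wiretap channel in the sense of
\cite{wyner}, \cite{ck} which is only known to belong to a given family
$\{(W_t,V_t):t=1,\ldots,T\}$. Liang et al.\ \cite{liang} noted that its
secrecy capacity is at most that of its worst member. Bjelakovi\'c, Boche and
Sommerfeld \cite{bbs}, \cite{bbs2} proved that equality holds if the
transmitter has channel state information (CSI), that is, knows $t$, even
though the legitimate receiver does not. Their theorem uses the maximum error
probability and the strong secrecy criterion of \cite{csiszar}. The purpose
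of this paper is to simplify its proof.

The argument in \cite{bbs} draws a random code from typical sequences,
truncates the eavesdropper's output distributions twice and applies a
Chernoff bound. It then analyses a typicality decoder, selects a code,
expurgates it, and passes from variational distance to mutual information. A
second approach, used by Boche, Cai, Cai and Deppe \cite{bccd} for
classical-quantum channels, announces $t$ in a short first block and continues
with a wiretap code for $(W_t,V_t)$. Compound wiretap channels have also been
studied through channel resolvability \cite{bloch} and the Poisson matching
lemma \cite{liu}. The shortest complete proof that we can assemble from the
literature combines the two-block scheme with the resolvability proof for a
single channel due to Hayashi \cite{hayashi} and Hou and Kramer \cite{hk1},
\cite{hk2}. Besides one estimate for each receiver, it has to construct a code
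for the state, select a reliable and secure codebook from a random ensemble,
expurgate that codebook, and analyse the concatenation.

Our contribution is to replace these four steps by a single exchange
argument. To each pair $k$ of a message and a state, an encoder assigns an
output distribution $w_k$ at the legitimate receiver, and a divergence $d_k$
between the eavesdropper's output and a fixed target. We take an encoder that
maximises
\[
 \sum_y\max_k w_k(y)-\sum_k d_k .
\]
Because $\max\{w,m\}=w+m-\min\{w,m\}$, each of its input distributions
minimises the sum of $d_k$ and the overlap of $w_k$ with the pointwise maximum
$m$ of all other outputs. It remains to exhibit one good input distribution
for one ordinary wiretap channel, which is done in Lemma~\ref{lem}. Only the
total mass of $m$ matters there, so it is irrelevant that the other outputs
come from different channels.

Several ingredients are borrowed. Obtaining small maximum error from an
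extremal code goes back to Feinstein \cite{feinstein}, who takes a code that
cannot be extended. The sum $\sum_y\max_k w_k(y)$ is the familiar unnormalised
success probability of maximum likelihood decoding. Barman and Fawzi
\cite{barman} studied its increments to analyse greedy coding for a single
channel, with average error and without secrecy. The proof of
Lemma~\ref{lem} uses the threshold argument of \cite{feinstein},
\cite{shannon} and the resolvability estimate of \cite{hayashi}, \cite{hk1}.
As in \cite{bbs}, the receiver does not try to decode the sender's
randomisation. The converse is that of Csisz\'ar and K\"orner \cite{ck}, in
the telescoping form of \cite{hk2}. What we have not found in earlier work is
the exchange argument for the function above. All of these ingredients are
proved below. We assume only the basic properties of mutual information and
the inequalities of Markov, Jensen and Fano.

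\section{Compound wiretap channel}

Fix finite alphabets $A,B,C$ and put $\theta=\{1,\ldots,T\}$. We write
$\pp(A)$ for the set of probability distributions on $A$. A compound wiretap
channel is a family $\mathfrak{W}=\{(W_t,V_t):t\in\theta\}$, where
$W_t:A\to\pp(B)$ leads to the legitimate receiver and $V_t:A\to\pp(C)$ to the
eavesdropper. The memoryless extension of a channel $W$ is $W^{\otimes n}$,
and $PW^{\otimes n}$ is its output distribution for the input distribution
$P\in\pp(A^n)$. Logarithms are natural, and $D(\cdot\|\cdot)$ is relative
entropy.

An $(n,J_n)$ code with CSI at the transmitter has the message set
$\mathcal{J}_n=\{1,\ldots,J_n\}$. It is specified by input distributions
$P_{j,t}\in\pp(A^n)$, used to send message $j$ in state $t$, and by disjoint
decoding sets $\mathcal{D}_j\subseteq B^n$ which do not depend on $t$. Its
maximum error probability is
\[
 \lambda_n:=\max_{t\in\theta}\,\max_{j\in\mathcal{J}_n}\,
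 (P_{j,t}W_t^{\otimes n})(\mathcal{D}_j^c).
\]

\begin{definition}\label{def}
A rate $R\ge0$ is achievable if there are $(n,J_n)$ codes with
$\liminf_n\frac1n\log J_n\ge R$,
\[
 \lambda_n\to0\quad\text{and}\quad\max_{t\in\theta}I(J;Z_t^n)\to0 .
\]
Here $J$ is uniform on $\mathcal{J}_n$, and $Z_t^n$ is the eavesdropper's
observation when $J$ is sent in state $t$. The secrecy capacity
$C_{S,CSI}(\mathfrak{W})$ is the supremum of the achievable rates.
\end{definition}

\emph{Remark.} The supremum is itself achievable, by a diagonal choice of
codes, so this is the capacity defined in \cite{bbs}. The joint law of the two
channel outputs plays no role, and we take them to be conditionally
independent given the input.

\section{Capacity results}

\subsection{Preliminaries}

By a \emph{chain for} $(W,V)$ we mean a Markov chain $U\to X\to YZ$ of
finitely valued random variables in which $Y$ and $Z$ are the outputs of $W$
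and $V$ with input $X$. For functions $w,m:B^n\to[0,\infty)$ we denote the
pointwise minimum by $w\wedge m$ and the total mass by $|m|:=\sum_y m(y)$.

The only lemma we need says that an input distribution can avoid any given
measure of moderate mass at the legitimate receiver, while imitating a fixed
distribution at the eavesdropper.

\begin{lemma}\label{lem}
Let $U\to X\to YZ$ be a chain for $(W,V)$, let $r$ be the law of $Z$, and let
$R<I(U;Y)-I(U;Z)$. There are $c>0$ and $n_0$ such that, for every $n\ge n_0$
and every $m:B^n\to[0,\infty)$ with $|m|\le e^{nR}$, some $P\in\pp(A^n)$
satisfies
\begin{equation}\label{eq:lem}
 |PW^{\otimes n}\wedge m|+D(PV^{\otimes n}\|r^{\otimes n})\le e^{-cn}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $3\delta:=I(U;Y)-I(U;Z)-R$ and
\[
 \gamma:=e^{n(I(U;Y)-\delta)},\qquad
 L:=\lceil e^{n(I(U;Z)+\delta)}\rceil ,
\]
so that $L|m|/\gamma\le2e^{-n\delta}$. Let $(\bU,\bX,\bY,\bZ)$ consist of $n$
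independent copies of $(U,X,Y,Z)$. Writing $p$ for marginal and conditional
laws, set
\[
 a:=\frac{p(\bY|\bU)}{p(\bY)},\qquad b:=\frac{p(\bZ|\bU)}{p(\bZ)} .
\]
Let $\bU_1:=\bU$, and let $\bU_2,\ldots,\bU_L$ be further copies of $\bU$,
independent of each other and of $(\bU,\bX,\bY,\bZ)$. The random input
distribution $P(x):=\frac1L\sum_l p(x|\bU_l)$ on $A^n$ has the outputs
\[
 w(y)=\frac1L\sum_{l=1}^L p(y|\bU_l),\quad
 v(z)=\frac1L\sum_{l=1}^L p(z|\bU_l)
\]
on $B^n$ and $C^n$. Both are symmetric in the $\bU_l$. In expectation,
averaging a function of $y$ and $w$ over $y\sim w$ is therefore the same as
averaging it over $y\sim p(\cdot|\bU_1)$, that is, as evaluating it at $\bY$.
The same holds for $v$ and $\bZ$. This gives the equalities in
\eqref{eq:bob} and \eqref{eq:eve}, where all denominators are almost surely
positive.

For the legitimate receiver we keep only the term $l=1$, which gives
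$w(\bY)\ge a\,p(\bY)/L$. Since $\E[m(\bY)/p(\bY)]\le|m|$,
\begin{align}
 \E|w\wedge m|&=\E\min\Big\{1,\frac{m(\bY)}{w(\bY)}\Big\}\nonumber\\
 &\le\Pr\{a\le\gamma\}+\frac L\gamma\,\E\frac{m(\bY)}{p(\bY)}\nonumber\\
 &\le\Pr\{a\le\gamma\}+2e^{-n\delta}.\label{eq:bob}
\end{align}
For the eavesdropper we condition on $(\bU,\bZ)$. Each $p(\bZ|\bU_l)$ with
$l\ge2$ then has mean $p(\bZ)=r^{\otimes n}(\bZ)$, so Jensen's inequality
gives
\begin{equation}\label{eq:eve}
 \E D(v\|r^{\otimes n})=\E\log\frac{v(\bZ)}{p(\bZ)}
 \le\E\log\Big(1+\frac bL\Big).
\end{equation}

For $0<s\le1$ and $x\ge0$ we have $s\log(1+x)\le\log(1+x^s)\le x^s$. Together
with Markov's inequality and the independence of the $n$ letters, this yields
\begin{align*}
 \Pr\{a\le\gamma\}&\le\E[(\gamma/a)^s]=(\E e^{s\xi})^n,\\
 s\,\E\log(1+b/L)&\le\E[(b/L)^s]\le(\E e^{s\zeta})^n,
\end{align*}
where
\begin{align*}
 \xi&:=I(U;Y)-\log\frac{p(Y|U)}{p(Y)}-\delta,\\
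 \zeta&:=\log\frac{p(Z|U)}{p(Z)}-I(U;Z)-\delta .
\end{align*}
These two variables take finitely many values and have mean $-\delta$. At
$s=0$ the functions $\E e^{s\xi}$ and $\E e^{s\zeta}$ thus have value $1$ and
derivative $-\delta$, and we fix $s\in(0,1]$ for which both are less than $1$.
The sum of \eqref{eq:bob} and \eqref{eq:eve} is now at most $e^{-cn}$ for
$n\ge n_0$, with $c>0$ and $n_0$ independent of $m$. Hence some realisation of
$P$ satisfies \eqref{eq:lem}.
\end{IEEEproof}

\subsection{CSI at the transmitter}

For $t\in\theta$ let
\[
 R_t:=\max_{U\to X\to Y_tZ_t}\big(I(U;Y_t)-I(U;Z_t)\big),
\]
where the maximum is over all chains for $(W_t,V_t)$.\footnote{The maximum
exists. With $\varphi(q):=H(qW_t)-H(qV_t)$, the difference equals
$\varphi(q)-h$, where
$(q,h)=\sum_u p(u)\,(p_{X|U=u},\varphi(p_{X|U=u}))$. This point ranges over
the convex hull of the graph of $\varphi$, which is compact.} A constant $U$
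shows that $R_t\ge0$.

\begin{theorem}[Bjelakovi\'c, Boche, Sommerfeld \cite{bbs}]\label{thm}
Every compound wiretap channel $\mathfrak{W}$ satisfies
\[
 C_{S,CSI}(\mathfrak{W})=\min_{t\in\theta}R_t .
\]
\end{theorem}

We first recall the standard proof of the upper bound.

\begin{IEEEproof}[Proof of the converse]
Fix a code and a state $t$. Let $X^n,Y^n,Z^n$ be the input and the outputs for
the uniform message $J$, and put
$S_i:=(Y_1,\ldots,Y_{i-1},Z_{i+1},\ldots,Z_n)$. Telescoping and the chain rule
give
\begin{align*}
 &I(J;Y^n)-I(J;Z^n)\\
 &\qquad=\sum_{i=1}^n\big(I(J;S_iY_i)-I(J;S_iZ_i)\big)\\
 &\qquad=\sum_{i=1}^n\big(I(J;Y_i|S_i)-I(J;Z_i|S_i)\big)\le nR_t .
\end{align*}
The inequality holds because, by memorylessness, $J\to X_i\to Y_iZ_i$ is a
chain for $(W_t,V_t)$ conditionally on each value of $S_i$. By Fano's
inequality,
\[
 (1-\lambda_n)\log J_n\le\log2+nR_t+I(J;Z^n),
\]
so no achievable rate exceeds $R_t$.
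\end{IEEEproof}

\begin{IEEEproof}[Proof of achievability]
Rate $0$ is achieved with one message, so let $0<R<\min_tR_t$. For each $t$
choose a chain attaining $R_t$, and let $r_t$ be the law of its output $Z_t$.
As $\theta$ is finite, Lemma~\ref{lem} holds for all these chains with common
constants $c$ and $n_0$. Let $n\ge n_0$ be so large that
$J_n:=\lfloor e^{nR}/T\rfloor\ge1$.

\emph{The code.} Given input distributions $P_k$, indexed by the pairs
$k=(j,t)\in\mathcal{J}_n\times\theta$, write
\[
 w_k:=P_kW_t^{\otimes n},\qquad
 d_k:=D(P_kV_t^{\otimes n}\|r_t^{\otimes n}).
\]
Choose the family $(P_k)$ to maximise
\begin{equation}\label{eq:phi}
 \Phi:=\sum_{y\in B^n}\max_k w_k(y)-\sum_k d_k .
\end{equation}
A maximiser exists: $\Phi>-\infty$ precisely when each $P_kV_t^{\otimes n}$
vanishes wherever $r_t^{\otimes n}$ does, and these families form a nonempty
compact set on which $\Phi$ is continuous. On observing $y$, the receiver
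takes a pair $k$ with the largest $w_k(y)$, breaking ties by a fixed order,
and declares its first component. This defines disjoint decoding sets which do
not depend on the true state.

\emph{The exchange.} Fix $k=(j,t)$ and let $m(y):=\max_{k'\ne k}w_{k'}(y)$,
an empty maximum being $0$. Then $|m|\le J_nT\le e^{nR}$. From
$\max\{w_k,m\}=w_k+m-(w_k\wedge m)$ we obtain
\[
 \Phi=\Big(1+|m|-\sum_{k'\ne k}d_{k'}\Big)-\big(|w_k\wedge m|+d_k\big).
\]
The first bracket does not involve $P_k$. Since replacing $P_k$ by the
distribution that Lemma~\ref{lem} provides for $(W_t,V_t)$ and $m$ cannot
increase $\Phi$,
\begin{equation}\label{eq:key}
 |w_k\wedge m|+d_k\le e^{-cn}.
\end{equation}

\emph{Error and leakage.} The receiver can take a pair other than $k$ only at
points $y$ with $w_k(y)\le m(y)$. Thus
$w_k(\mathcal{D}_j^c)\le|w_k\wedge m|$. As $k$ was arbitrary, \eqref{eq:key}
gives $\lambda_n\le e^{-cn}$. It also gives, for every $t$,
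\begin{align}
 I(J;Z_t^n)&=\sum_j\Pr\{J=j\}\,d_{j,t}-D(p_{Z_t^n}\|r_t^{\otimes n})
 \nonumber\\
 &\le e^{-cn}.\label{eq:leak}
\end{align}
Since $\frac1n\log J_n\to R$, the rate $R$ is achievable.
\end{IEEEproof}

\emph{Remark.} The bound \eqref{eq:leak} does not use that $J$ is uniform. The
same code therefore has leakage at most $e^{-cn}$ for every message
distribution, which is semantic security in the sense of \cite{goldfeld}. The
error bound shows, in addition, that the receiver recovers the state along
with the message. Families $\{(W_t,V_s)\}$ with two indices, both known to the
transmitter, are covered by taking the pair $(t,s)$ as the state.

\begin{thebibliography}{99}

\bibitem{wyner}
A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54,
no.~8, pp.~1355--1387, 1975.

\bibitem{ck}
I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential
messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp.~339--348,
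1978.

\bibitem{liang}
Y.~Liang, G.~Kramer, H.~V. Poor, and S.~Shamai, ``Compound wiretap channels,''
\emph{EURASIP J. Wireless Commun. Netw.}, article 142374, 2009.

\bibitem{bbs}
I.~Bjelakovi\'c, H.~Boche, and J.~Sommerfeld, ``Capacity results for compound
wiretap channels,'' arXiv:1103.0135, 2011.

\bibitem{bbs2}
I.~Bjelakovi\'c, H.~Boche, and J.~Sommerfeld, ``Secrecy results for compound
wiretap channels,'' \emph{Probl. Inf. Transm.}, vol.~49, no.~1, pp.~73--98,
2013, arXiv:1106.2013.

\bibitem{csiszar}
I.~Csisz\'ar, ``Almost independence and secrecy capacity,'' \emph{Probl. Inf.
Transm.}, vol.~32, no.~1, pp.~40--47, 1996.

\bibitem{bccd}
H.~Boche, M.~Cai, N.~Cai, and C.~Deppe, ``Secrecy capacities of compound
quantum wiretap channels and applications,'' \emph{Phys. Rev. A}, vol.~89,
052320, 2014, arXiv:1302.3412.

\bibitem{bloch}
M.~R. Bloch and J.~N. Laneman, ``Strong secrecy from channel resolvability,''
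\emph{IEEE Trans. Inf. Theory}, vol.~59, no.~12, pp.~8077--8098, 2013,
arXiv:1105.5419.

\bibitem{liu}
Y.~Liu and C.~T. Li, ``One-shot information hiding and compound wiretap
channels,'' arXiv:2609.22439, 2026.

\bibitem{hayashi}
M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel
resolvability and identification capacity and their application to the wiretap
channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, pp.~1562--1575,
2006.

\bibitem{hk1}
J.~Hou and G.~Kramer, ``Informational divergence approximations to product
distributions,'' arXiv:1302.0215, 2013.

\bibitem{hk2}
J.~Hou and G.~Kramer, ``Effective secrecy: Reliability, confusion and
stealth,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014, pp.~601--605,
arXiv:1311.1411.

\bibitem{feinstein}
A.~Feinstein, ``A new basic theorem of information theory,'' \emph{Trans. IRE
Prof. Group Inf. Theory}, vol.~4, no.~4, pp.~2--22, 1954.

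\bibitem{barman}
S.~Barman and O.~Fawzi, ``Algorithmic aspects of optimal channel coding,''
arXiv:1508.04095, 2015.

\bibitem{shannon}
C.~E. Shannon, ``Certain results in coding theory for noisy channels,''
\emph{Inform. Control}, vol.~1, no.~1, pp.~6--25, 1957.

\bibitem{goldfeld}
Z.~Goldfeld, P.~Cuff, and H.~H. Permuter, ``Semantic-security capacity for
wiretap channels of type II,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7,
pp.~3863--3879, 2016, arXiv:1509.03619.

\end{thebibliography}

\end{document}
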